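\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{citedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\ot{\otimes}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Components of the variety of associative algebras]{Associative algebras with Hilbert function $(1,n,r)$ form an irreducible component for $2\leq r\leq n^2/2$, $n\geq20$}
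\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S80; Secondary 14D15, 14L30, 16P10}
\keywords{Varieties of algebras, local algebras, irreducible components}

\begin{abstract}
We determine, for every $n\geq20$, when the local associative algebras with Hilbert function $(1,n,r)$ are dense in an irreducible component of the variety of all associative algebras. This happens exactly when $2\leq r\leq n^2/2$, or when $r=1$ and $n$ is even. The result answers the associative version of a problem of Shafarevich outside a finite set of pairs $(n,r)$. The component with $r=n^2/2$ is generically non-reduced, so tangent spaces do not suffice. We specialize the relations to sums of small blocks, after which the Borel fixed point theorem reduces the problem to a few patterns of deformations, which we treat by hand.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

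The associative multiplications on $\CC^N$ with a fixed unit form an affine scheme $\Alg_N$. Finding its irreducible components is a basic problem of deformation theory, going back to Gerstenhaber \cite{gerstenhaber} and Flanigan \cite{flanigan}. Gabriel \cite{gabriel} listed the components for $N\leq4$ and Mazzola \cite{mazzola} for $N=5$. For large $N$, Neretin \cite{neretin} showed that the dimension of $\Alg_N$ is asymptotic to $\frac4{27}N^3$.

This dimension is already attained asymptotically by local algebras whose radical $J$ satisfies $J^3=0$. Such an algebra is described by a surjective linear map $J/J^2\ot J/J^2\to J^2$, on which associativity places no condition. We say it has \emph{type} $(n,r)$ if $\dim J/J^2=n$ and $\dim J^2=r$. The algebras of one type form an irreducible family, and one may ask which of these families are dense in components.

The question has been studied mostly for commutative algebras. Iarrobino and Emsalem \cite{iarrobino-emsalem} found that type $(4,3)$ gives a component of the Hilbert scheme of eight points. Their tangent space method was later developed by Jelisiejew \cite{jelisiejew} into a general criterion for elementary components. Shafarevich posed the problem for all types and obtained the following partial answer.

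\begin{citedtheorem}[{\cite{shafarevich}}]
Let $n\geq6$. The commutative algebras of type $(n,r)$ are dense in a component of the variety of commutative algebras if $3\leq r\leq\frac{(n-1)(n-2)}6+2$. They are not if $r\leq2$ or $r>\frac{n^2-1}3$.
\end{citedtheorem}

The closest earlier work on the associative version that we know of is by Anan'in and Mavlyutov, in the setting of nilpotent algebras. As we recall it, they obtain components for $r$ up to about $n^2/3$ and exclude $r$ above about $5n^2/9$, which again leaves a gap of quadratic size. We have not checked these bounds against the original, and nothing below depends on them. In this article we find the exact threshold.

\begin{theorem}
\label{thrm:main}
Let $n\geq20$ and $0\leq r\leq n^2$. The algebras of type $(n,r)$ are dense in an irreducible component of $\Alg_{1+n+r}$ if and only if
\[
2\leq r\leq \frac{n^2}2,\qquad\text{or}\qquad r=1\text{ and $n$ is even}.
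\]
If $r=n^2/2$, this component is generically non-reduced.
\end{theorem}

The theorem follows from Proposition~\ref{prop:negative}, Theorem~\ref{thrm:rigid} and Proposition~\ref{prop:nonreduced}. Our arguments also decide many of the finitely many types with $n\leq19$, but not all of them.

The last assertion explains the main difficulty. At the threshold, every first-order deformation of the relations by linear terms is allowed, and we have to show that the non-trivial ones are obstructed. We do so for relations that are homogeneous with respect to a splitting of the generators into blocks of dimension two or three. Building large examples from small blocks is familiar from Anick's work on generic quadratic algebras \cite{anick}, where the bound $n^2/2$ appears as the threshold for the vanishing of cubic products. As in \cite{jelisiejew}, the grading organizes the relevant deformations into a cone. The blocks give a large torus acting on this cone, and it is enough to examine its fixed points, much as in border apolarity \cite{buczynska-buczynski}.

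The article is arranged as follows. Section~\ref{sec:preliminaries} fixes notation and deals with the types that do not give components. Section~\ref{sec:lifts} defines \emph{lifts} of a space of relations and reduces their study to the homogeneous case. Section~\ref{sec:strategy} applies this reduction to prove Theorem~\ref{thrm:main}. Section~\ref{sec:computations} contains the calculations needed for the three-dimensional block; they do not require a computer.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Algebras and their relations}

All algebras are finite-dimensional, associative and unital over $\CC$. A \emph{character} of an algebra is a homomorphism to $\CC$. Throughout, $V$ is a vector space of dimension $n$ and $N=1+n+r$. A subspace $K\subseteq V\ot V$ of codimension $r$ is called a \emph{space of relations of type $(n,r)$}. It defines the graded algebra
\[
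A_K=\CC\oplus V\oplus (V\ot V)/K,
\]
and every algebra of type $(n,r)$ is isomorphic to some $A_K$. We regard the annihilator $K^\perp$ as an $r$-dimensional space of bilinear forms on $V$. The locus $\mathcal L_{n,r}\subseteq\Alg_N$ of algebras of type $(n,r)$ is irreducible. Its closure consists of local algebras with $J^3=0$ and $\dim J^2\leq r$.

\begin{definition}
We call $K$ \emph{terminal} if $K\ot V+V\ot K=V^{\ot3}$. The elements of $O(K):=(K\ot V)\cap(V\ot K)$ are its \emph{overlaps}.
\end{definition}

Terminality is an open condition, and the spaces $O(K)$ form a vector bundle over the terminal locus. Reversing the order of all tensor factors and products turns each statement below into another one, which we call its \emph{mirror image}.

Neighbourhoods are taken in the Euclidean topology. If $e$ is an idempotent for one multiplication, then every nearby multiplication has an idempotent close to $e$, namely a spectral projection of $e$. With $f=1-e$, the dimensions of the four Peirce components $eBe$, $eBf$, $fBe$, $fBf$ do not change. In particular, an algebra close to a product is a product of algebras close to the factors.

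\subsection{Types that do not give components}

\begin{prop}
\label{prop:negative}
Let $n\geq4$. The closure of $\mathcal L_{n,r}$ is not a component if $r=0$, if $r=1$ and $n$ is odd, or if $r>n^2/2$.
\end{prop}
\begin{proof}
A general point of a component lies on no other component. It is therefore enough to write a general $A_K$ as a limit, for $\gamma\to0$, of algebras outside the closure of $\mathcal L_{n,r}$. For $r=0$, we put $x_1^2=\gamma x_2$ and leave the other products of basis vectors of $V$ equal to zero.

Let $r=1$ with $n$ odd, and let $K^\perp=\CC\beta$. The skew part of $\beta$ has a kernel vector $t$, and for general $\beta$ we may assume $\beta(t,t)=1$. Then $V=\CC t\oplus V'$, with summands orthogonal on both sides. Let $w=t^2\in A_K$, and change this one product to $t^2=w+\gamma t$. The result is $A'\times\CC$, where $A'=\CC\oplus V'\oplus\CC w$ and $t=(-w/\gamma,\gamma)$. It is not local.

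If $r>n^2/2$, then $2n\dim K<n^3$, so some trilinear form $\tau\neq0$ vanishes on $K\ot V+V\ot K$. The forms $\tau(a,\cdot,\cdot)$ and $\tau(\cdot,\cdot,a)$ lie in $K^\perp$ and span a space of dimension at most $2n<r$. Choose $0\neq z\in(V\ot V)/K$ annihilated by all of them, and put
\[
a(bc)=(ab)c=\gamma\,\tau(a,b,c)\,z\qquad(a,b,c\in V).
\]
Since $Vz=zV=0$, this gives an associative algebra, and it has $J^3\neq0$.
\end{proof}

\section{Lifts and block decompositions}
\label{sec:lifts}

In this section we describe the algebras near $A_K$ by deforming the relations with terms of lower degree. Given a linear map from $V$ to an algebra, we write $[\tau]$ for the product associated with a tensor $\tau$.

\begin{definition}
A \emph{lift} of $K$ is an $N$-dimensional algebra $B$ with a linear map $V\to B$ such that $B=\CC+V+VV$ and $[K]\subseteq\CC+V$. \emph{Translating} a lift by $\xi\in V^*$ means replacing each $v$ by $v-\xi(v)$. A lift is \emph{trivial} if $[K]=0$ after some translation.

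We call $K$ \emph{rigid} if it is terminal and all its lifts are trivial. A type is \emph{rigid} if it contains a rigid $K$.
\end{definition}

By a dimension count, $\CC\oplus V$ embeds in any lift, and a tensor $\tau\in V\ot V$ satisfies $[\tau]\in\CC+V$ only if $\tau\in K$. Thus we may write
\[
[\kappa]=\varphi(\kappa)+\psi(\kappa)\qquad(\kappa\in K)
\]
with linear maps $\varphi:K\to V$ and $\psi:K\to\CC$. Multiplying out an overlap in two ways gives
\begin{equation}
\label{eq:first-order}
(\varphi\ot1)\tau-(1\ot\varphi)\tau\in K\qquad\text{for all }\tau\in O(K).
\end{equation}
The forms in $K^\perp$ are exactly the forms $\lambda(vv')$, where $\lambda\in B^*$ vanishes on $\CC+V$.

If $K$ is terminal, the relations $\kappa=\varphi(\kappa)+\psi(\kappa)$ define an algebra of dimension at most $N$, so they are a presentation of $B$. In particular, a trivial lift is then isomorphic to $A_K$. We identify characters of $B$ with their restrictions to $V$.

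\begin{lemma}
\label{lem:component}
Rigidity is a Zariski open condition on $K$. If $K$ is rigid, then all algebras near $A_K$ have type $(n,r)$, and the closure of $\mathcal L_{n,r}$ is a component of $\Alg_N$.
\end{lemma}
\begin{proof}
Fix a complement $Z$ of $K$ in $V\ot V$, and let $\mathcal P$ be the affine space of all complements of $Z$. Write $\tr$ for the trace of left multiplication. Let $\mathcal N$ be the variety of associative multiplications on $\CC\oplus V\oplus Z$ with unit $1$ such that $\tr|_V=0$ and $[z]=z$ for $z\in Z$. Each point of $\mathcal N$ is a lift of a unique $K'\in\mathcal P$, which gives a morphism $\mathcal N\to\mathcal P$. Conversely, each lift of $K'$ has exactly one translate in $\mathcal N$.

Give $\CC$, $V$, $Z$ the degrees $0$, $1$, $2$, and let $\CC^*$ act accordingly. A structure constant with inputs of degrees $a,b\geq1$ and output of degree $c$ has weight $a+b-c\geq0$. The constants of weight zero record $K'$, and the others all vanish exactly at the algebras $A_{K'}$. Hence
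\[
\mathcal Y:=\bigl(\mathcal N\setminus\{A_{K'}:K'\in\mathcal P\}\bigr)/\CC^*
\]
is projective over $\mathcal P$. Nilpotent elements have trace zero, so for terminal $K'$ the only trivial lift in $\mathcal N$ is $A_{K'}$. Thus a terminal $K'$ is rigid if and only if it lies outside the closed image of $\mathcal Y$.

Given a multiplication near $A_K$, replace each $v$ by $v-\tr(v)/N$ and then each $z$ by $[z]$. This change of basis produces a point of $\mathcal N$ near $A_K$. If $K$ is rigid, that point is some $A_{K'}$. The irreducible set $\mathcal L_{n,r}$ therefore contains a neighbourhood of $A_K$, and its closure is a component.
\end{proof}

Our basic building block is not rigid, but its lifts are easy to describe.

\begin{lemma}
\label{lem:plane}
Let $\dim V=2$ and $K=\langle a_1\ot b_1,a_2\ot b_2\rangle$, where the four vectors are pairwise independent. Then $K$ is terminal, and every lift $B$ has the following properties.
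\begin{enumerate}
\item The commutator ideal is a line $\CC\eps$ with $\eps^2=0$. There are characters $\ell,\rho$ with $u\eps=\ell(u)\eps$ and $\eps u=\rho(u)\eps$ for all $u\in B$, and
\begin{equation}
\label{eq:plane}
\bigl(a_s-\ell(a_s)\bigr)\bigl(b_s-\rho(b_s)\bigr)=0\qquad(s=1,2).
\end{equation}
In particular, $B$ is trivial if $\ell=\rho$.
\item Let $\Sigma\subset V^*$ be the scheme defined by \eqref{eq:plane}, and let $\chi\in\Sigma$. Call $x\in V$ \emph{secant at $\chi$} if it is proportional to none of the $a_s,b_s$ and the line $\{x=\chi(x)\}$ meets $\Sigma$ in length at least two. If two independent vectors are secant at $\chi$, then $\chi=\ell=\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sum a_s\ot b_s\ot v_s$ is an overlap, then $b_s\ot v_s\in K$, so $v_s=0$. Hence $O(K)=0$, and $K$ is terminal by a dimension count.

(i) The relations of $B$ can be written as $a'_sb'_s=c_s$, where $a'_s=a_s-\alpha_s$, $b'_s=b_s-\beta_s$ and $\alpha_s,\beta_s,c_s\in\CC$. These define two conics in $V^*$ with no common point at infinity. By B\'ezout's theorem the abelianization of $B$ has dimension $4$, whereas $\dim B=5$. So the commutator ideal is a line $\CC\eps$, and $B$ acts on it through characters $\ell,\rho$. They vanish on $\eps$, whence $\eps^2=0$. For each $s$, the element $\eps$ is a multiple of $a'_sb'_s-b'_sa'_s=c_s-b'_sa'_s$. Therefore $a'_s\eps=\eps b'_s=0$, which gives $\alpha_s=\ell(a_s)$, $\beta_s=\rho(b_s)$ and $c_s=\ell(a'_sb'_s)=0$.

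(ii) In the $s$-th equation \eqref{eq:plane}, choose a factor vanishing at $\chi$. Let the other factor have linear part $e_s\in\{a_s,b_s\}$ and value $k_s$ at $\chi$. Parametrize the line as $\chi+\tau g$, where $g(x)=0$. The equations restrict to quadratic polynomials with roots $0$ and $-k_s/g(e_s)$. If $x$ is secant, these roots agree, so $g(k_1e_2-k_2e_1)=0$. Two independent such $g$ force $k_1=k_2=0$, and then all four factors vanish at $\chi$.
\end{proof}

\begin{definition}
A \emph{block decomposition} of $K$ is a splitting $V=\bigoplus V_i$ with at least two summands, such that $K=\bigoplus K_{ij}$ with $K_{ij}\subseteq V_i\ot V_j$, and $K_{ii}\neq V_i\ot V_i$ for all $i$. A lift is
\begin{itemize}
\item \emph{external} if there are $i,j$ and $k\notin\{i,j\}$ such that $[K_{ij}+K_{ji}]\subseteq V_k$, while all other $[K_{ab}]$ vanish;
\item \emph{internal at $i$} if $[K_{ii}]\subseteq\CC+V_i$ and $[K_{ij}+K_{ji}]\subseteq V_j$ for all $j\neq i$, while all other $[K_{ab}]$ vanish.
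\end{itemize}
Lifts of these two kinds are called \emph{homogeneous}. A lift $B$ is \emph{persistent} if every neighbourhood of $B$ in $\Alg_N$ contains lifts of a Zariski dense set of spaces of type $(n,r)$.
\end{definition}

If $K$ is terminal and $B$ is internal at $i$, then $B_i:=\CC+V_i+V_iV_i$ is a subalgebra and a lift of $K_{ii}$. Translating $V_i$ keeps $B$ internal at $i$.

\begin{lemma}
\label{lem:homogeneous}
Let $K$ be terminal and have a block decomposition.
\begin{enumerate}
\item If all homogeneous lifts of $K$ are trivial, then $K$ is rigid.
\item If no non-trivial homogeneous lift of $K$ is persistent, then the type of $K$ is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the torus scaling the blocks independently. In the proof of Lemma~\ref{lem:component}, choose $Z$ to be $T$-stable. Then $T$ acts on $\mathcal Y\to\mathcal P$ and fixes $K$. If $K$ is not rigid, the fibre of $\mathcal Y$ over $K$ is non-empty and projective. It has a fixed point by Borel's theorem \cite[Theorem 10.4]{borel}.

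If the type is not rigid, some component of $\mathcal Y$ surjects onto $\mathcal P$. This component is $T$-stable, and we take the fixed point on it. The corresponding lift is persistent, since a neighbourhood of a point in an irreducible variety is Zariski dense.

It remains to show that a fixed point is a homogeneous lift. Its non-zero structure constants have proportional $T$-weights. In the standard basis $(e_i)$ of the weight lattice, the component $K_{ij}\to V_k$ of $\varphi$ has weight $e_i+e_j-e_k$, and $\psi|_{K_{ij}}$ has weight $e_i+e_j$. If $\varphi\neq0$, it follows that $\varphi$ has a single weight $\delta$ and $\psi$ has weight $2\delta$. The lift is internal when $\delta$ is a basis vector, and external otherwise.

If $\varphi=0$, then $\psi\neq0$ is supported on some $K_{ij}+K_{ji}$, and we may assume $1\in V_iV_j$. Take $l=j$ if $i\neq j$, and any $l\neq i$ if $i=j$. Then $[K_{jl}]=[K_{ll}]=0$, so $V_jV_lV_l=0$ by terminality. Hence $V_lV_l\subseteq V_iV_jV_lV_l=0$, contradicting $K_{ll}\neq V_l\ot V_l$.
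\end{proof}

As a first application, we show how rigid types can be added. The \emph{sum} of spaces $K_i\subsetneq V_i\ot V_i$ is the space with $K_{ii}=K_i$ and $K_{ij}=V_i\ot V_j$ for $i\neq j$. A sum of terminal spaces is terminal.

\begin{definition}
We call $K\subsetneq V\ot V$ \emph{tight} if $n\geq2$ and no non-zero nilpotent $M\in\End V$ satisfies $(M\ot1)K\subseteq K$ or $(1\ot M)K\subseteq K$.
\end{definition}

\begin{example}
\label{ex:hyperplane}
Let $n\geq2$ and $K^\perp=\CC\beta$ with $\beta$ non-degenerate. Only scalars $M$ satisfy either inclusion, so $K$ is tight. It is also terminal: an identity $\beta(a,b)g(c)=g'(a)\beta(b,c)$ with linear $g,g'$ forces $g=g'=0$, since $\beta$ has rank at least two.
\end{example}

\begin{lemma}
\label{lem:sum}
Let $K$ be a sum of at least two tight terminal spaces. Then external lifts are trivial, and a lift internal at $i$ is trivial whenever $B_i$ is. Consequently, a sum of tight rigid spaces is rigid.
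\end{lemma}
\begin{proof}
In an external lift, let $z\in[K_{ij}]\subseteq V_k$. Then $zV_k\subseteq V_iV_jV_k=0$. If $z\neq0$, a nilpotent endomorphism of $V_k$ with image $\CC z$ contradicts tightness.

If $B$ is internal at $i$ and $B_i$ is trivial, translate so that $V_i$ consists of nilpotent elements. For $j\neq i$, left multiplication by $a\in V_i$ is a nilpotent endomorphism $M$ of $V_j$, and $[(M\ot1)K_j]=a[K_j]=0$. Thus $M=0$. Together with the mirror image, this gives $[K]=0$. The last claim follows from Lemma~\ref{lem:homogeneous}(i).
\end{proof}

\section{Rigidity for $r\leq n^2/2$}
\label{sec:strategy}

We first treat $r=1$ and $r=2$. We then construct spaces of relations for all $r$ between a linear function of $n$ and $n^2/2$. The remaining values are obtained by taking sums.

\subsection{The cases $r=1$ and $r=2$}

Let $V$ have a basis $x_1,y_1,\dots,x_h,y_h$, with one more vector $t$ if $n$ is odd. Let $H_n$ be the kernel of the form $\beta$ whose non-zero values on basis vectors are
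\[
\beta(x_i,y_i)=1,\qquad\beta(y_i,x_i)=q_i,\qquad\beta(t,t)=1,
\]
where $q_i$ is the $i$-th prime. By Example~\ref{ex:hyperplane}, $H_n$ is tight and terminal.

\begin{prop}
\label{prop:one}
If $n\geq2$ is even, then $H_n$ is rigid. If $n\geq5$ is odd, every non-trivial lift of $H_n$ is isomorphic to $A_{H_{n-1}}\times\CC$.
\end{prop}
\begin{proof}
Let $B$ be a lift with $\tr|_V=0$. Let $\lambda\in B^*$ vanish on $\CC+V$ and satisfy $\lambda(ab)=\beta(a,b)$ for $a,b\in V$. The form $\lambda(uu')$ on $B$ is non-degenerate, so there is an automorphism $\nu$ of $B$ with $\lambda(uu')=\lambda(u'\nu(u))$, the Nakayama automorphism. It preserves $\lambda$ and $\tr$, and hence their common kernel $V$. It follows that $\nu x_i=q_i^{-1}x_i$, $\nu y_i=q_iy_i$ and $\nu t=t$.

The eigenspaces of $\nu$ are therefore the lines $\CC x_i$, $\CC y_i$ and the subalgebra $B^\nu$. The latter has the basis $1,x_1y_1$ for even $n$ and $1,t,t^2$ for odd $n$. Comparing eigenvalues shows that the only non-zero products of two of the $x_i,y_i$ are $u_i=x_iy_i$ and $u'_i=y_ix_i$. Each of these spans an ideal of $B^\nu$. The product of two of them with different labels is zero. Writing $u_ix_i=c_ix_i$, we have $u_i^2=c_iu_i$ and $u_i'^2=c_iu'_i$.

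Suppose $c_i\neq0$. Then $\CC u_i$ and $\CC u'_i$ are direct factors of $B^\nu$. If $n=2$, we get $u_1+u'_1=c_1$, and applying $\lambda$ gives $1+q_1=0$. If $n\geq4$, the remaining factor has dimension at most one, yet it contains non-zero elements $u_j,u'_j$ with zero product. Both are impossible, so all $c_i$ vanish.

An algebra $\CC[X]/(g)$ with $\deg g\leq3$ has at most one one-dimensional ideal of square zero. Hence $u_i=w$ and $u'_i=q_iw$ for a single element $w$. This proves the claim for even $n$.

For odd $n$, translate $t$ so that $tw=0$. Multiplication by $t$ on either side acts on each $x_i,y_i$ by a scalar, and these scalars vanish because $t$ annihilates all $u_i,u'_i$. Write $t^2=w+\gamma t+c$. Multiplying by $x_1$ on the right gives $c=0$. The lift is trivial if $\gamma=0$, and otherwise it is the product found in Proposition~\ref{prop:negative}.
\end{proof}

\begin{prop}
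\label{prop:two}
For odd $n\geq7$, a general space of type $(n,2)$ is rigid and tight.
\end{prop}
\begin{proof}
In a general pencil of bilinear forms, each non-zero member has corank at most one, and no non-zero vector lies in both its left and right kernels. Indeed, the excluded forms make up a set of codimension at least two.

Let $K$ be the sum of $K_1=H_{n-2}$ and $K_2=H_2$, and let $B$ be a non-trivial homogeneous lift. By Lemma~\ref{lem:sum} and Proposition~\ref{prop:one}, it is internal at $1$ with $B_1\simeq A_{H_{n-3}}\times\CC$. Multiplication by $B_1$ on $V_2$ preserves the relations, so by Example~\ref{ex:hyperplane} it is given by one character on the left and one on the right. They agree, because $(bu)c=b(uc)$ for $b,c\in V_2$ and $u\in B_1$. Depending on this character,
\[
B\simeq A_S\times\CC\qquad\text{or}\qquad B\simeq A_{H_{n-3}}\times A_{H_2},
\]
where $S$ is the sum of $H_{n-3}$ and $H_2$. The spaces $S$, $H_{n-3}$ and $H_2$ are rigid. Hence any algebra $B'$ near $B$ is a product of local algebras of the same types. Suppose $B'$ is a lift of $K'$.

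In the first case, translate $V$ so that it maps into the radical of the first factor. Some $t\neq0$ then maps into the square of this radical, so $tV+Vt\subseteq0\times\CC$. Choose $\lambda\neq0$ vanishing on $\CC+V$ and on $0\times\CC$. The corresponding form in $K'^\perp$ has $t$ in both kernels.

In the second case, a hyperplane of $V$ lies in the radical of $B'$ after a translation. Choose $\lambda\neq0$ vanishing on $\CC+V$ and on the square of the radical of the first factor. The corresponding form has rank at most $2$ on the hyperplane, hence at most $4$ on $V$.

In neither case is $K'$ general. So $B$ is not persistent, and Lemma~\ref{lem:homogeneous}(ii) gives rigidity.

Finally, suppose a nilpotent $M\neq0$ preserves a general pencil through $\beta\mapsto\beta(M\cdot,\cdot)$. It annihilates some non-zero member, so it has rank one. Then every $\beta(M\cdot,\cdot)$ has rank at most one and must vanish. This is impossible for non-degenerate $\beta$. The mirror image completes the proof of tightness.
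\end{proof}

\subsection{Block configurations}

\begin{definition}
\label{def:configuration}
Let $V_1,\dots,V_h$ be two-dimensional. Either let $V=\bigoplus_{i\geq1}V_i$ with $h\geq2$, or let $V=V_0\oplus\bigoplus_{i\geq1}V_i$ with $\dim V_0=3$ and $h\geq9$. Choose numbers $r_{ij}\in\{0,1,2\}$ for distinct $i,j\geq1$, and put
\[
r_{ii}=2,\qquad r_{0i}=r_{i0}=3\quad(i\geq1),\qquad r_{00}=4.
\]
A block $i\geq1$ is \emph{full} if $r_{ij}=r_{ji}=2$ for all $j\geq1$, and \emph{thin} if $\min\{r_{ij},r_{ji}\}=1$ for some $j\geq1$. We require each of these blocks to be full or thin.

The associated \emph{block configuration} is $K=\bigoplus K_{ij}$, where $K_{ij}$ is spanned by $\dim(V_i\ot V_j)-r_{ij}$ decomposable tensors, its \emph{generators}. All factors of all generators are chosen generally and independently.
\end{definition}

Each $K_{ij}$ is a general subspace of its dimension, since a general subspace of that dimension is spanned by decomposable tensors. For $j\geq1$, the left factors of the first $\dim V_i$ generators of $K_{ij}$ form a basis of $V_i$. We denote the span of these generators by $K^\circ_{ij}$, and define $K^\circ_{ji}$ by the mirror image. The only decomposable tensors in these spans are the multiples of their generators. We may also write
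\begin{equation}
\label{eq:graphs}
K_{i0}=\{y\ot v-x\ot Pv:v\in V_0\},\qquad K_{0j}=\{v\ot c_2-Qv\ot c_1:v\in V_0\},
\end{equation}
where $x,y$ and $c_1,c_2$ are fixed bases of $V_i$ and $V_j$. The endomorphisms $P=P_i$ and $Q=Q_j$ of $V_0$ are general and independent.

The following facts about the three-dimensional block will be used together with their mirror images.

\begin{prop}
\label{prop:three}
Put $K_Q:=\{\kappa\in K_{00}:(1\ot Q)\kappa\in K_{00}\}$ for $Q\in\End V_0$.
\begin{enumerate}
\item The space $K_{00}$ is terminal.
\item The space $\mathcal Z$ of maps $\varphi:K_{00}\to V_0$ satisfying \eqref{eq:first-order} has dimension at most $9$. It contains the restriction of $\xi\ot1$, where $\xi\in V_0^*$, only if $\xi=0$.
\item If $k\geq1$ and $\varphi:K_{00}\to V_k$ satisfies $(\varphi\ot1)O(K_{00})\subseteq K_{k0}$ and $(1\ot\varphi)O(K_{00})\subseteq K_{0k}$, then $\varphi=0$.
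\item Let $x\ot x'$ be a generator of $K_{00}$. Then $K_Q$ is a line for a general $Q$ with $Qx'=0$, and hence also for a general $Q$.
\item For general $Q$, the line $K_Q$ is spanned by a tensor $\kappa$ of rank three, and $(1\ot Q^2)\kappa\notin K_{00}$.
\item If $P$ has distinct eigenvalues, then $PQ-QP$ is invertible for general $Q$. If $\tr\bigl((QF-FQ)(PQ-QP)^{-1}\bigr)$ does not depend on $Q$, then $F$ commutes with $P$.
\end{enumerate}
\end{prop}
\begin{proof}
This is proved in Section~\ref{sec:computations}.
\end{proof}

\begin{prop}
\label{prop:terminal}
A block configuration is terminal. If $n$ is even, it is also tight.
\end{prop}
\begin{proof}
We check terminality in each $V_i\ot V_j\ot V_k$. For $j\geq1$, the spaces $K^\circ_{ij}\ot V_k$ and $V_i\ot K^\circ_{jk}$ both have half the total dimension. If $\sum x_\alpha\ot x'_\alpha\ot v_\alpha$ lies in their intersection, where the $x_\alpha\ot x'_\alpha$ are the generators of $K^\circ_{ij}$, then $x'_\alpha\ot v_\alpha\in K^\circ_{jk}$. Hence $v_\alpha=0$.

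For $j=0$ and $i,k\geq1$, the quotient by the relations is the cokernel of $P_iQ_k-Q_kP_i$. For $i=j=0$ and $k\geq1$, it is the quotient of $V_0\ot V_0$ by $K_{00}+(1\ot Q_k)K_{00}$. These vanish by Proposition~\ref{prop:three}(vi) and (iv). The other cases are the mirror image and Proposition~\ref{prop:three}(i).

Let $n$ be even and $(M\ot1)K\subseteq K$. The component $M_{ki}:V_i\to V_k$ sends each generator $x\ot x'$ of $K_{ik}$ to $M_{ki}x\ot x'\in K_{kk}$. This forces $M_{ki}x=0$ if $i\neq k$, and $M_{kk}x\in\CC x$ if $i=k$. Thus $M$ is diagonalizable. The same holds on the other side.
\end{proof}

In the next four propositions, $K$ is a block configuration.

\begin{prop}
\label{prop:external}
Every external lift of $K$ is trivial.
\end{prop}
\begin{proof}
Let $[K_{ij}+K_{ji}]\subseteq V_k$. It is enough to prove $[K_{ij}]=0$. If $i=j=0$, the two terms of \eqref{eq:first-order} lie in different summands of $V\ot V$, and Proposition~\ref{prop:three}(iii) applies.

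Otherwise, let $x\ot x'$ be a generator of $K_{ij}$ and put $z=xx'\in V_k$. By a dimension count, $K^\circ_{ji}$ contains a non-zero tensor $x'\ot u+u'\ot x$. Its product lies in $V_k$, and $V_iV_kV_j=0$ by terminality. Multiplying by $x$ on the left and by $x'$ on the right, we obtain
\begin{equation}
\label{eq:external}
zux'+xu'z=0.
\end{equation}
Note that $K_{kk}$ contains no non-zero square $z\ot z$, because it is general of codimension at least $\dim V_k$.

Suppose $i,j\geq1$. The relations $K^\circ_{ki}$ and $K^\circ_{jk}$ give $vu=(Dv)x$ and $u'v=x'(D'v)$ for $v\in V_k$, with $D,D'\in\End V_k$. So \eqref{eq:external} becomes
\[
Dz\ot z+z\ot D'z\in K_{kk}.
\]
If $v_\alpha\ot w_\alpha$ are the generators of $K^\circ_{ki}$, then $Dv_\alpha=\frac{u\wedge w_\alpha}{x\wedge w_\alpha}v_\alpha$. Here $u\notin\CC x$, since $K^\circ_{ji}$ has no non-zero decomposable element with right factor $x$. Thus $D$ is a general endomorphism, independent of $D'$ and $K_{kk}$. For a homogeneous system, having only the zero solution is an open condition. It holds when $D$ is a large scalar, so it holds for general $D$, and $z=0$.

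Up to mirror image, the case $i=0$, $j\geq1$ remains. Index the three generators of $K_{0j}$ and the associated vectors by $\alpha$. We claim that $K_{j0}$ is spanned by the three tensors $x'_\alpha\ot u_\alpha+u'_\alpha\ot x_\alpha$. Indeed, the special space $\langle u'_\alpha\ot x_\alpha\rangle_\alpha$, with general $u'_\alpha$, meets each $x'_\alpha\ot V_0+V_j\ot x_\alpha$ in a line and is spanned by these lines. A general space therefore has the same property. Consequently, we may regard the vectors $u_\alpha,u'_\alpha$ as general.

Let $z_\alpha=x_\alpha x'_\alpha$. Since $V_k\ot V_0\ot V_j=K_{k0}\ot V_j+V_k\ot K_{0j}$, the equations \eqref{eq:external} take the form
\[
\sum_{\beta=1}^3M_{\alpha\beta}z_\alpha\ot z_\beta+z_\alpha\ot D'_\alpha z_\alpha\in K_{kk}\qquad(\alpha=1,2,3),
\]
where $M_{\alpha\beta}\in\End V_k$ depends linearly on $u_\alpha$, and $D'_\alpha$ linearly on $u'_\alpha$. For $u_\alpha=0$ and $u'_\alpha=x'_\alpha$, this system reads $z_\alpha\ot z_\alpha\in K_{kk}$ and has only the zero solution. The same then holds for general $u_\alpha,u'_\alpha$.
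\end{proof}

We turn to internal lifts. The first step is to show that each off-diagonal space of relations is deformed by a translation.

\begin{prop}
\label{prop:characters}
Let $B$ be internal at $i$. For each $j\neq i$ there are characters $\chi_j,\chi'_j$ of $B_i$ such that
\[
\bigl(x-\chi_j(x)\bigr)x'=0\quad\text{for }x\ot x'\in K_{ij},\qquad y'\bigl(y-\chi'_j(y)\bigr)=0\quad\text{for }y'\ot y\in K_{ji}.
\]
\end{prop}
\begin{proof}
\emph{The case $j\geq1$.} The algebra $B_i$ has at most five characters. For $i\geq1$ its dimension is five. For $i=0$ its abelianization has dimension at most five, because $K_{00}$ maps onto a hyperplane of $\Sym^2V_0$.

Write the generators of $K_{jj}$ as $u_1\ot w_2$ and $u_2\ot w_1$, and let $u_s^*,w_s^*$ be the dual bases. The elements $\zeta_s=u_sw_s$ form a basis of $V_jV_j$, and the coordinate functions $\lambda_s$ satisfy $\lambda_s(bc)=u_s^*(b)w_s^*(c)$. By terminality, $V_jB_iV_j\subseteq V_jV_j$.

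Let $x_\alpha\ot x'_\alpha$ and $y'_\alpha\ot y_\alpha$ be the generators of $K^\circ_{ij}$ and $K^\circ_{ji}$, with products $z_\alpha,z'_\alpha\in V_j$. For $g\in\{u_1^*,u_2^*,w_1^*,w_2^*\}$, define $\theta_g,\theta'_g\in V_i^*$ by
\[
\theta_g(x_\alpha)=\frac{g(z_\alpha)}{g(x'_\alpha)},\qquad\theta'_g(y_\alpha)=\frac{g(z'_\alpha)}{g(y'_\alpha)}.
\]
The four $\theta_g$ coincide if $z_\alpha\in\CC x'_\alpha$ for all $\alpha$, and are pairwise distinct otherwise. The same dichotomy holds for the $\theta'_g$. From $x_\alpha x'_\alpha w_s=z_\alpha w_s$ and its mirror image, we get
\begin{equation}
\label{eq:zeta}
a\zeta_s=\theta_{u_s^*}(a)\zeta_s,\qquad\zeta_sa=\theta'_{w_s^*}(a)\zeta_s\qquad(a\in V_i).
\end{equation}
In particular, $\theta_{u_s^*}$ and $\theta'_{w_s^*}$ are characters.

Suppose $z_\alpha\notin\CC x'_\alpha$ for some $\alpha$. The vector $z_\alpha-\theta_{u_s^*}(x_\alpha)x'_\alpha$ then spans the kernel of $u_s^*$. By \eqref{eq:zeta}, $\lambda_s$ vanishes on its product with $B_iV_j$. Therefore
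\[
\lambda_s(bec)=u_s^*(b)\,\lambda_s(u_sec)\qquad(b,c\in V_j,\ e\in B_i).
\]
Applying this to $y'_\beta y_\beta ec=z'_\beta ec$ for all $\beta$ gives $\lambda_s(u_saec)=\theta'_{u_s^*}(a)\lambda_s(u_sec)$ for $a\in V_i$. Hence $e\mapsto\lambda_s(u_sew_s)$ is a character, equal to $\theta'_{u_s^*}$ on $V_i$. Taking $e=1$, $a=x_\beta$ and $c=x'_\beta$ shows that
\[
\theta'_{u_s^*}=\theta_{w_s^*}=:p_s\qquad(s=1,2).
\]
Since $p_1\neq p_2$, the $\theta'_g$ are pairwise distinct as well. We now have six characters $p_s,\theta_{u_s^*},\theta'_{w_s^*}$, so two of them coincide. The only possibility is $\theta_{u_s^*}=\theta'_{w_t^*}=:p_3$ for some $s,t$.

The identity
\[
(\theta_g-\theta_{g'})(x_\alpha)=\frac{(g\wedge g')(z_\alpha,x'_\alpha)}{g(x'_\alpha)\,g'(x'_\alpha)}
\]
shows that $p_3-p_1=D(p_2-p_1)$, where $D$ is diagonal in the basis dual to $(x_\alpha)$, with entries
\[
\frac{u_s^*\wedge w_1^*}{w_2^*\wedge w_1^*}\cdot\frac{w_2^*(x'_\alpha)}{u_s^*(x'_\alpha)}.
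\]
Likewise $p_3-p_1=D'(p_2-p_1)$, where $D'$ depends only on $t$ and the generators of $K_{ji}$ and $K_{jj}$. The diagonal entries of $D$ are general and independent of $D'$. So $D-D'$ is invertible, contradicting $p_1\neq p_2$.

Thus all $\theta_g$ equal one character $\chi_j$, through which $B_i$ acts on $V_jV_j$ from the left. If $x\ot x'\in K_{ij}$, the vector $(x-\chi_j(x))x'\in V_j$ therefore annihilates $V_j$, so it is zero. The mirror image gives $\chi'_j$.

\emph{The case $j=0$.} Apply Lemma~\ref{lem:plane} to $B_i$ and translate so that $\rho=0$. Then $B_i$ is determined by $\ell$, and rescaling $\ell$ rescales all its characters. With the notation \eqref{eq:graphs}, define $F\in\End V_0$ by $Fv=yv-x(Pv)$.

Let $\kappa\in K_{00}$ be the tensor of rank three with $(P\ot1)\kappa\in K_{00}$, given by the mirror image of Proposition~\ref{prop:three}(v). Then
\[
[(F\ot1)\kappa]=y[\kappa]-x[(P\ot1)\kappa]=0.
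\]
So $F$ belongs to the five-dimensional space $\mathcal F=\{F:(F\ot1)\kappa\in K_{00}\}$. This space contains $1$ and $P$ but not $P^2$, so its only elements commuting with $P$ are those of $\langle1,P\rangle$.

For $l\neq0,i$, the space $V_0V_l=V_0c_1\simeq V_0$ is a left $B_i$-module. Let $x,y$ act on it by $X,Y$, and put $Q=Q_l$. Multiplying the definition of $F$ by $c_1$ and by $c_2$ gives $Y=XP+F$ and $YQ=XQP+QF$. Hence
\[
X=(QF-FQ)(PQ-QP)^{-1}.
\]
All simple $B_i$-modules are one-dimensional, so $\tr X$ lies in a finite set determined by $\ell$. If $F\notin\langle1,P\rangle$, Proposition~\ref{prop:three}(vi) confines every $Q_l$ to a hypersurface. This hypersurface depends only on the point $(F,\ell)$ of $\mathbb P(\mathcal F\oplus V_i^*)\simeq\mathbb P^6$. There are at least seven independent general $Q_l$, so this is impossible.

Thus $F=\alpha P+\beta$ for scalars $\alpha,\beta$. Then $X=-\alpha$ and $Y=\beta$, and these values define the required character $\chi_0$. The mirror image gives $\chi'_0$.
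\end{proof}

\begin{prop}
\label{prop:internal-zero}
Every lift internal at $0$ is trivial.
\end{prop}
\begin{proof}
For a character $\chi$ of $B_0$, translation by $\chi$ makes $\psi$ vanish and gives a map $\varphi_\chi\in\mathcal Z$. Any one of these maps determines $B_0$, and with it the finite set of all $\varphi_\chi$. Rescaling one of them rescales the whole set. Call $\varphi$ \emph{compatible} with $Q$ if
\[
\varphi\bigl((1\ot Q)\kappa\bigr)=Q\varphi(\kappa)\qquad\text{for all }\kappa\in K_Q.
\]
After translation by $\chi_j$, we have $[K_{0j}]=0$. Then $[\kappa]c_2=[(1\ot Q_j)\kappa]c_1$ for all $\kappa$, so $\varphi_{\chi_j}$ is compatible with $Q_j$.

Some $\varphi_\chi$ must be compatible with a general $Q$. Otherwise all $Q_j$ would lie on a hypersurface determined by a point of $\mathbb P(\mathcal Z)$. This is impossible, as $\dim\mathbb P(\mathcal Z)\leq8$ and $h\geq9$. By continuity, this $\varphi_\chi$ is compatible with every $Q$ for which $K_Q$ is a line. Let $x\ot x'$ be a generator of $K_{00}$. Taking $Q$ general with kernel $\CC x'$ and using Proposition~\ref{prop:three}(iv), we obtain $\varphi_\chi(x\ot x')\in\CC x'$.

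The mirror image gives a character $\chi'$ with $\varphi_{\chi'}(x\ot x')\in\CC x$ for all generators. With $\xi=\chi'-\chi$, we have
\[
\varphi_{\chi'}(x\ot x')=\varphi_\chi(x\ot x')-\xi(x)x'-\xi(x')x.
\]
Since $x,x'$ are independent, $\varphi_\chi=\xi\ot1$ on $K_{00}$. Proposition~\ref{prop:three}(ii) now gives $\varphi_\chi=0$. So $B_0$ is trivial and has only one character, and $B$ is trivial by Proposition~\ref{prop:characters}.
\end{proof}

For a full block we do not prove triviality. Here we use the weaker requirement of Lemma~\ref{lem:homogeneous}(ii).

\begin{prop}
\label{prop:internal}
Let $B$ be a non-trivial lift, internal at $i\geq1$. Then the block $i$ is full. If $n\geq20$, then $B$ is not persistent.
\end{prop}
\begin{proof}
Let $\eps,\ell,\rho$ be as in Lemma~\ref{lem:plane} for $B_i$. If $\ell=\rho$, then $B_i$ is trivial, and so is $B$ by Proposition~\ref{prop:characters}. Hence $\ell\neq\rho$.

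Let $j\neq i$ with $r_{ij}>0$, and let $x\ot x'$ be a generator of $K_{ij}$. The module $B_ix'$ has dimension at least two, since $V_i\ot x'\not\subseteq K$. If $\eps x'=0$, it is a cyclic module over $B_i/\CC\eps=\mathcal O(\Sigma)$ annihilated by $x-\chi_j(x)$. Thus
\begin{equation}
\label{eq:secant}
\eps x'=0\quad\Longrightarrow\quad x\text{ is secant at }\chi_j.
\end{equation}
If $\eps x'\neq0$, then $\eps(x-\chi_j(x))x'=0$ gives $\rho(x)=\chi_j(x)$. When $\chi_j\neq\rho$, this again makes $x$ secant at $\chi_j$. Applying Lemma~\ref{lem:plane}(ii) to two generators, we conclude that $\chi_j=\rho$ whenever $r_{ij}>0$. Similarly, $\chi'_j=\ell$ whenever $r_{ji}>0$.

Suppose the block $i$ is thin, say $r_{ij}=1\leq r_{ji}$. For a generator $y'\ot y$ of $K_{ji}$, there is $0\neq c\in V_j$ with $y\ot c\in K_{ij}$. Then
\[
\ell(y)\,y'c=y'yc=\rho(y)\,y'c,
\]
and $y'c\neq0$ because $y'$ is general. These $y$ span $V_i$, so $\ell=\rho$, a contradiction. The block is therefore full.

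Put $V'=\bigoplus_{j\neq i}V_j$. Let $L$ and $R$ be the translates of $V_i$ by $\ell$ and by $\rho$. The relations $K_{ii}$, $K_{ij}$ and $K_{ji}$ hold exactly in $LR$, $RV'$ and $V'L$ respectively. Terminality gives
\[
LRV'=V'LR=RV'L=RV'V'=V'V'L=0.
\]
As a vector space, $B=B_i\oplus V'\oplus RV'\oplus V'L\oplus V'V'$. The algebra $B_i$ acts on $RV'$ through $\ell$ on both sides, and on $V'L$ through $\rho$ on both sides. Each of these spaces has dimension $n-2$. On $V'V'$, and on $V'$ modulo $RV'+V'L$, it acts through $\rho$ on the left and $\ell$ on the right.

Choose an idempotent $e\in B_i$ with $\ell(e)=1$ and $\rho(e)=0$, and put $f=1-e$. Then
\begin{equation}
\label{eq:peirce}
\begin{gathered}
eBf=\CC\eps,\qquad\dim eBe+\dim fBf=2n,\\
\dim\eps Be\geq n-3,\qquad\dim fB\eps\geq n-3.
\end{gathered}
\end{equation}
The first line follows from the actions just described. For the second, consider the $n-2$ generators $x\ot x'$ of the spaces $K_{ij}$ with $j\neq i$. The lines $Rx'\subseteq eBe$ are independent, and $\eps x'\in B_iRx'=Rx'$. By \eqref{eq:secant} and Lemma~\ref{lem:plane}(ii), at most one $\eps x'$ vanishes. The other inequality is the mirror image.

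Every algebra $B'$ near $B$ has elements $e,f,\eps$ satisfying \eqref{eq:peirce}, since Peirce dimensions are locally constant and ranks are lower semicontinuous. Suppose $B'$ is a lift of $K'$, and define
\begin{align*}
U&=\{v\in V: evf=0,\ eve\,\eps=0,\ fvf\in fB'\eps\},\\
U'&=\{v\in V: evf=0,\ \eps\,fvf=0,\ eve\in\eps B'e\}.
\end{align*}
The codimensions of $U$ and $U'$ add up to at most $4+6=10$. Multiplying Peirce components shows that $UU'\subseteq fB'e$, a subspace of codimension $2n+1$ in $B'$. At least $n$ independent functionals vanish on it and on $\CC+V$. Hence $K'^\perp$ contains $n$ independent forms vanishing on $U\times U'$.

For fixed $U,U'$, all forms vanishing on $U\times U'$ make up a space of dimension at most $10n$. As $r\leq n^2/2$, the $r$-dimensional spaces meeting it in dimension at least $n$ have codimension at least
\[
n\,(n^2-r-10n+n)\geq n\Bigl(\frac{n^2}2-9n\Bigr)\geq n^2
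\]
in the Grassmannian, for $n\geq20$. The pair $U,U'$ depends on at most $10n<n^2$ parameters. So $K'$ lies in a fixed proper closed subset, and $B$ is not persistent.
\end{proof}

\subsection{Conclusion of the proof}

\begin{theorem}
\label{thrm:rigid}
Let $n\geq20$. The type $(n,r)$ is rigid if $2\leq r\leq n^2/2$, or if $r=1$ and $n$ is even.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:terminal}, \ref{prop:external}, \ref{prop:internal-zero} and \ref{prop:internal} with Lemma~\ref{lem:homogeneous}. They show that the type of any block configuration with $n\geq20$ is rigid. They also show that a block configuration with any even $n$ and only thin blocks is itself rigid and tight.

To see which types occur, start with all blocks full, so that $r=\lfloor n^2/2\rfloor$. Lower $r_{12},r_{23},\dots,r_{h-1,h}$ to $1$, one at a time. Do the same with $r_{21},\dots,r_{h,h-1}$. Finally, lower the remaining $r_{ij}$ with distinct $i,j\geq1$ to zero in unit steps. At each stage every block is full or thin, and all are thin after the first $h-1$ steps. For $n\geq20$, we obtain rigidity when
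\begin{equation}
\label{eq:range}
\frac{n^2}2\geq r\geq\begin{cases}
4h-2,&\text{if }n=2h,\\
10h+2,&\text{if }n=2h+3.
\end{cases}
\end{equation}
For every $k\geq2$, we also obtain tight rigid spaces of type $(2k,r)$ for all $r$ in the interval $I_k=[4k-2,\,2k^2-k+1]$.

Let $m\geq6$. We claim that every type $(2m,r)$ with $1\leq r\leq2m^2-m+1$ is realized by a sum of one or more tight rigid spaces. For $r\leq6$, use $r$ spaces of the form $H_{2k}$. For $7\leq r\leq10$, use a space of type $(4,6)$ and $r-6$ spaces $H_{2k}$. For larger $r$, use either a single space with $r\in I_m$, or the sum of $H_{2m-2k}$ and a space of type $(2k,r-1)$ with $3\leq k<m$ and $r-1\in I_k$. The intervals $I_3+1,\dots,I_{m-1}+1,I_m$ start at $11$ and consecutive ones overlap, which proves the claim.

For even $n$, the claim, Lemma~\ref{lem:sum} and \eqref{eq:range} cover all $r$. For odd $n$, write $n=2m+7$ with $m\geq7$. Proposition~\ref{prop:two} covers $r=2$. Adding a general space of type $(7,2)$ to the sums above covers $3\leq r\leq2m^2-m+3$. The range \eqref{eq:range} begins at $10m+22$, and $2m^2-m+3\geq10m+22$ for $m\geq7$.
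\end{proof}

By Lemma~\ref{lem:component}, these types give components. Only the last assertion of Theorem~\ref{thrm:main} is left.

\begin{prop}
\label{prop:nonreduced}
For even $n\geq20$ and $r=n^2/2$, the scheme $\Alg_N$ is non-reduced at a general point of $\mathcal L_{n,r}$.
\end{prop}
\begin{proof}
Let $K$ be general and $Z=(V\ot V)/K$. As $K$ is terminal and $2n\dim K=n^3$, we have $O(K)=0$. So $V^{\ot3}$ embeds in $(V\ot Z)\oplus(Z\ot V)$. For any $\varphi:V\ot V\to V$, we can therefore find $\mu_1:V\ot Z\to Z$ and $\mu_2:Z\ot V\to Z$ with
\[
\varphi(a,b)c-a\varphi(b,c)=\mu_1(a,bc)-\mu_2(ab,c)\qquad(a,b,c\in V)
\]
in $A_K$. This makes $(\varphi,\mu_1,\mu_2)$ a tangent vector to $\Alg_N$, since the other associativity conditions hold to first order for degree reasons.

By generic smoothness, the tangent space to the reduced component is spanned by changes of basis and by variations of the product $V\ot V\to Z$. For such vectors, the induced map $K\to V$ is the restriction of $\xi\ot1+1\ot\xi$ for some $\xi\in V^*$. These maps form a space of dimension at most $n<n\dim K$. Thus the tangent space to $\Alg_N$ is strictly larger.
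\end{proof}

\begin{remark}
Adjoining a unit shows that, for $n\geq20$ and $2\leq r\leq n^2/2$, the radicals of the algebras of type $(n,r)$ are dense in a component of the variety of nilpotent associative algebras. The deformation used in Proposition~\ref{prop:negative} for $r>n^2/2$ is nilpotent. The upper threshold is therefore $n^2/2$ in that setting too.
\end{remark}

\section{Computations}
\label{sec:computations}

Here we prove Proposition~\ref{prop:three}. Overlaps form a vector bundle over the terminal locus, so (i), (ii) and (iii) are open conditions and one example suffices for them.

Let $x,y,t$ be a basis of $V_0$, and take for $K_{00}$ the span of
\begin{gather*}
\kappa_1=(x-y)\ot x,\qquad\kappa_2=x\ot y,\qquad\kappa_3=y\ot(y-t),\\
\kappa_4=(t-x-y)\ot t,\qquad\kappa_5=t\ot(t-x).
\end{gather*}
In the quadratic algebra with these relations,
\[
yx=xx,\qquad xy=0,\qquad yt=yy,\qquad tx=tt=xt+yt,
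\]
and $xx,yy,xt,ty$ form a basis in degree two.

\medskip
\emph{Part (i).} We have $xxy=0$ and $xxx=xyx=0$. Applying one relation at a time,
\[
0=xxx=yxx=yyx=ytx=ytt=yyt=yyy,\qquad xxt=yxt=ytt-yyt=0.
\]
Thus $xxV_0=yyV_0=0$. Next,
\[
xtx=xtt=xxt+xyt=0,\qquad xty=txy-yty=0.
\]
So $xtV_0=0$, and hence $txV_0=ttV_0=0$. Finally, $tyx=txx=0$ and $tyy=tyt=ttt-txt=0$. All cubic products vanish, so the space is terminal.

\medskip
\emph{Part (ii).} There are three decomposable overlaps,
\[
(x-y)\ot x\ot y,\qquad x\ot y\ot(y-t),\qquad(t-x-y)\ot t\ot(t-x).
\]
With $z_s=\varphi(\kappa_s)$, the first and the third give the equations
\[
z_1y=(x-y)z_2,\qquad z_4(t-x)=(t-x-y)z_5
\]
in degree two. They involve disjoint sets of unknowns. The first has rank at least three, as $V_0y+(x-y)V_0$ contains $yy$, $ty$ and $xt-yy$. So does the second, as $V_0(t-x)+(t-x-y)V_0$ contains $xt-xx$, $yy-xx$ and $ty-yy$. Hence $\dim\mathcal Z\leq15-6=9$.

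For $\varphi=\xi\ot1$, an overlap $a\ot b\ot c$ gives $\xi(b)\,ac=0$. In the three cases, $ac$ equals $-yy$, $-xt$ and $2xx-yy-xt$. These are non-zero, so $\xi(x)=\xi(y)=\xi(t)=0$.

\medskip
\emph{Part (iii).} An overlap $a\ot b\ot c$ gives $\varphi(a\ot b)\ot c\in K_{k0}$ and $a\ot\varphi(b\ot c)\in K_{0k}$. The $V_0$-factors of the decomposable tensors in $K_{k0}$ and $K_{0k}$ are general, so both values of $\varphi$ vanish. Each $\kappa_s$ occurs in one of the three overlaps, whence $\varphi=0$.

\medskip
\emph{Part (iv).} The triples $(K_{00},x\ot x',Q)$ with $x\ot x'\in K_{00}$ and $Qx'=0$ form an irreducible variety, so again one example is enough. Let $Q=\operatorname{diag}(0,1,2)$ in a basis $e_0,e_1,e_2$. The tensor $e_a\ot e_b$ is an eigenvector of $1\ot Q$ with eigenvalue $b$. Arrange the eight such tensors other than $e_0\ot e_0$ in four pairs, with eigenvalues $(0,1)$, $(0,2)$, $(1,2)$, $(1,2)$. Let $K_{00}$ be spanned by $e_0\ot e_0$ and the four sums of pairs. Then $K_{00}+(1\ot Q)K_{00}=V_0\ot V_0$, so $K_Q$ is a line.

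\medskip
\emph{Part (v).} Fix $Q$ with distinct eigenvalues and let $K_{00}$ vary. Containing $s$ given independent tensors is a condition of codimension $4s$. The eigenvectors of $1\ot Q$ form a projective family of dimension $2<4$, so a general $K_{00}$ contains none of them. Hence $\kappa$ and $(1\ot Q)\kappa$ are independent. The tensors of rank at most two form a family of dimension $7<8$, so $\kappa$ has rank three. Then $\kappa$, $(1\ot Q)\kappa$ and $(1\ot Q^2)\kappa$ are independent. Since $8<12$, a general $K_{00}$ does not contain all three.

\medskip
\emph{Part (vi).} Let $P=\operatorname{diag}(p_1,p_2,p_3)$ and $\Delta(Q)=\det(PQ-QP)$. This polynomial is non-zero at a cyclic permutation matrix. Let $\Delta_F(Q)$ be its derivative when $P$ moves in the direction $F$. The trace in question equals $-\Delta_F/\Delta$.

Under conjugation of $Q$ by diagonal matrices, $\Delta$ is invariant, and so is $\Delta_F$ for diagonal $F$. For the matrix units $E_{ab}$ with $a\neq b$, the polynomials $\Delta_{E_{ab}}$ have pairwise distinct non-zero weights. They do not vanish identically: for instance,
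\[
\Delta_{E_{12}}(E_{22}+E_{23}+E_{31})=(p_2-p_3)(p_3-p_1)\neq0.
\]
Hence $\Delta_F$ can be a multiple of $\Delta$ only if $F$ is diagonal. \qed

\end{document}
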